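\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,stmaryrd}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\O{\Omega}
\def\d{{\rm d}}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathbb M}
\newcommand{\mass}{\mathbf M}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\sa}{\mathsf a}
\newcommand{\sh}{\mathsf h}
\newcommand{\sfc}{\mathsf c}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Interface polyconvex energies]{Smooth approximation and phase-field limits for interface polyconvex energies}
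\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In \v Silhav\'y's theory of two-phase elastic solids, the interfacial energy is a convex function of the normal and of the minors of the surface deformation gradient. We give phase-field approximations for all coercive energies of this class, with no assumption on the distortion of the deformation or on the deformed domain. They rest on a density theorem: every state with finite \v Silhav\'y measure is a limit of smooth deformations and smooth interfaces, with convergence of all interfacial energies. We also show that the most direct phase-field model can have the wrong limit.
\end{abstract}
\maketitle

\section{Introduction}

We consider an elastic body with two phases and with energy
\begin{align}
\FF_0(y,E)&=\int_E W_1(\nabla y)\,\d x+\int_{\O\setminus E}W_0(\nabla y)\,\d x\nonumber\\
&\quad+\int_{\O\cap\partial E}\Psi\big(n,\nabla y\times n,(\cof\nabla y)n\big)\,\d\HH^2.\label{sharp}
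\end{align}
The map $y:\O\to\R^3$ deforms the reference configuration $\O\subset\R^3$, phase $1$ occupies $E\subset\O$, and $n$ is the outer normal to $E$. The function $\Psi$ is convex and positively $1$-homogeneous. Its three arguments record the referential area of the interface, the stretching of curves on it, and its deformed area. These \emph{interface polyconvex} energies are due to \v Silhav\'y \cite{S1,S2}. He gave the last integral a meaning for Sobolev deformations, as a convex function of a measure, and proved that minimizers exist.

Grandi, Kru\v z\'ik, Mainini, and Stefanelli \cite{GKMS} found a phase-field approximation for one member of the class, the deformed area $\Psi=\gamma|(\cof\nabla y)n|$. They require $y$ to be a homeomorphism onto a Lipschitz domain. They keep $y$ fixed and apply the Modica--Mortola construction in $y(\O)$. For a general $\Psi$ the energy is a perimeter in neither configuration. The evident candidate for a diffuse interfacial energy, with a phase field $z:\O\to[0,1]$ and a double-well potential $\Phi$, is
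\begin{equation}\label{naive}
\int_\O\Big(\frac\eps2\,\Psi\big(-\nabla z,-\nabla y\times\nabla z,-(\cof\nabla y)\nabla z\big)^2+\frac1\eps\Phi(z)\Big)\,\d x .
\end{equation}
With $y$ fixed, this has the wrong limit even for bi-Lipschitz $y$ (Proposition \ref{nogo}). The reason is that $y$ can be smooth on the interface and wrinkled on all nearby surfaces. The deformation and the interface therefore have to be regularized together. Mollifying $y$ gives no control of the cofactor term. Polyhedral approximation of the interface, seen as a surface in $\R^3\times\R^3$, does not return a graph over the boundary of a set.

Our first result is that such a joint regularization always exists (Theorem \ref{dense}). In particular, \v Silhav\'y's measure-theoretic energy is exactly the relaxation of the classical surface integral. Our second result gives two phase-field approximations of \eqref{sharp}, for every coercive $\Psi$ (Theorem \ref{phase}). The first keeps the bulk energy and all its constraints, and evaluates \eqref{naive} on an auxiliary deformation that is tied to $y$ by a penalty. The second has only the fields $y$ and $z$, and softens the bulk energy.

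Both models contain a penalty parameter $\lambda$, which has to diverge slowly as $\eps\to0$. We obtain no explicit rate. Proposition \ref{nogo} shows that $\lambda=\infty$ is not allowed in the generality of the theorem. We leave open whether it is allowed for bulk energies that are finite on all matrices with positive determinant.

Section \ref{results} contains the setting, the statements, and a comparison with earlier work. In Section \ref{cycles} interfaces are described as integral cycles. Section \ref{fill} solves two filling problems, which Section \ref{grid} combines into a modification procedure on cubical grids. Theorem \ref{dense} is proved in Section \ref{secdense}, Theorem \ref{phase} in Section \ref{secphase}, and Proposition \ref{nogo} in Section \ref{secnogo}.

\section{Main results}\label{results}

Throughout, $\O\subset\R^3$ is a bounded Lipschitz domain, and exponents
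$$2<r<3<p$$
are fixed. Maps in $W^{1,p}$ are identified with their continuous representatives. Sets converge when their characteristic functions converge in $L^1$.

\subsection{\v Silhav\'y measures}
For $F\in\R^{3\times3}$ define the linear map $\MM(F):\R^3\to\R^{15}$ by
$$\MM(F)n:=\big(n,F\times n,(\cof F)n\big),\qquad (F\times n)a:=F(n\times a).$$
We identify $\R^{15}$ isometrically with $\Lambda_2(\R^3\times\R^3)$ in such a way that
\begin{equation}\label{wedge}
\MM(F)n=(t_1,Ft_1)\wedge(t_2,Ft_2)
\end{equation}
for each positive orthonormal frame $(t_1,t_2,n)$. The rows of $\MM(\nabla y)$ are divergence free for $y\in W^{1,2}$. For $y\in W^{1,r}(\O;\R^3)$ and $z\in L^\infty(\O)$ consider the distribution
$$\langle m_{y,z},\varphi\rangle:=\int_\O z\,\MM(\nabla y)\nabla\varphi\,\d x,\qquad\varphi\in C_c^\infty(\O),$$
and write $m_{y,E}$ if $z=\chi_E$.

\begin{definition}[States]
A \emph{state} is a pair $(y,E)$, with $y\in W^{1,p}(\O;\R^3)$ and $E\subset\O$ measurable, such that $m_{y,E}$ is a finite measure. It is \emph{smooth} if $y\in C^\infty(\R^3;\R^3)$ and $E=\O\cap E^*$, where $E^*$ is a smooth bounded open set with $\HH^2(\partial E^*\cap\partial\O)=0$.
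\end{definition}

The interfacial energy of a state is
$$\FF^{\rm int}_0(y,E):=\int_\O\Psi\Big(\frac{\d m_{y,E}}{\d|m_{y,E}|}\Big)\,\d|m_{y,E}|,$$
and we set $\FF_0^{\rm int}=\infty$ for all other pairs. For a smooth state, $m_{y,E}=\MM(\nabla y)n\,\HH^2\llcorner\partial E$, which gives back the integral in \eqref{sharp}. In general we do not assume that $m_{y,E}$ is absolutely continuous with respect to $\HH^2$.

\subsection{Assumptions on the energies}
For some $c>0$ and $i=0,1$ we assume the following.
\begin{itemize}
\item[(A1)] $\Psi:\R^{15}\to\R$ is convex, positively $1$-homogeneous, and $\Psi\ge c|\cdot|$.
\item[(A2)] $W_i(F)=h_i(F,\cof F,\det F)\ge c|F|^p$ with $h_i:\R^{19}\to[0,\infty]$ convex and lower semicontinuous, and $W_i\not\equiv\infty$.
\item[(A3)] $\Phi\in C([0,1];[0,\infty))$ vanishes exactly at $0$ and $1$, and $\int_0^1\sqrt{2\Phi}=1$.
\end{itemize}
Assumption (A2) allows blow-up as $\det F\to0$, the distortion term of \cite{GKMS} (up to an additive constant), and constraints such as incompressibility. With $0\cdot\infty=0$, let
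$$\FF^{\rm bulk}(y,z):=\int_\O\big(zW_1(\nabla y)+(1-z)W_0(\nabla y)\big)\,\d x.$$
Fix $y_0\in W^{1,p}(\O;\R^3)$ and a Borel set $\Gamma\subset\partial\O$ with $\HH^2(\Gamma)>0$. Let $\mathbb A$ be a sequentially weakly closed subset of
$$\mathbb A_0:=\{y\in W^{1,p}(\O;\R^3)\ |\ y=y_0\text{ on }\Gamma\}.$$
For instance, $\mathbb A$ may be defined by the Ciarlet--Ne\v cas condition \cite{CN}. We set $\FF_0(y,z):=\FF^{\rm bulk}(y,z)+\FF_0^{\rm int}(y,E)$ if $y\in\mathbb A$ and $z=\chi_E$, and $\FF_0:=\infty$ otherwise. We assume that $\FF_0\not\equiv\infty$.

\subsection{Diffuse-interface models}
For $v\in W^{2,2}(\O;\R^3)$ and $z\in W^{1,2}(\O;[0,1])$ let
$$\FF_\eps^{\rm int}(v,z):=\int_\O\Big(\frac\eps2\Psi\big(-\MM(\nabla v)\nabla z\big)^2+\frac1\eps\Phi(z)+\eps|\nabla^2v|^2\Big)\,\d x,$$
and let $\FF_\eps^{\rm int}:=\infty$ otherwise. The last term is there only to ensure that minimizers exist. Let $\lambda\ge1$.

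\emph{Model I} keeps the exact bulk energy. It is infinite for $y\notin\mathbb A$, and otherwise
$$\FF_{\eps,\lambda}(y,z):=\FF^{\rm bulk}(y,z)+\inf_v\Big\{\FF^{\rm int}_\eps(v,z)+\lambda\|v-y\|_{W^{1,r}}^r\Big\}.$$
For this model we assume that $W_0\le C(1+W_1)$ and $W_1\le C(1+W_0)$.

\emph{Model II} has no auxiliary field. Let $\FF^{\rm bulk}_\lambda$ be the bulk energy with the densities
$$W_i^\lambda(F):=\min_G\big\{W_i(G)+\lambda|F-G|^r\big\},$$
and set
$$\FF_{\eps,\lambda}(y,z):=\FF_\lambda^{\rm bulk}(y,z)+\FF^{\rm int}_\eps(y,z)+\lambda\int_\Gamma|y-y_0|\,\d\HH^2.$$
For this model we take $\mathbb A=\mathbb A_0$. Both models are frame indifferent in the bulk and on the interface whenever $W_i$ and $\Psi$ are, provided that $v$ is rotated together with $y$.

\subsection{Statements}

\begin{theorem}[Density of smooth states]\label{dense}
For every state $(y,E)$ there are smooth states $(y_k,E_k)$ such that $y_k\to y$ uniformly and strongly in $W^{1,r}(\O;\R^3)$, $E_k\to E$, and
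$$m_{y_k,E_k}\overset{*}{\rightharpoonup}m_{y,E},\qquad |m_{y_k,E_k}|(\O)\to|m_{y,E}|(\O).$$
In particular, $\FF_0^{\rm int}(y_k,E_k)\to\FF_0^{\rm int}(y,E)$ for every continuous, positively $1$-homogeneous $\Psi$.
\end{theorem}

\begin{corollary}[Relaxation]\label{relax}
Assume {\rm(A1)}. For all $y\in W^{1,p}(\O;\R^3)$ and all measurable $E\subset\O$,
$$\FF_0^{\rm int}(y,E)=\inf\Big\{\liminf_{k\to\infty}\int_{\O\cap\partial E_k}\Psi\big(\MM(\nabla y_k)n\big)\,\d\HH^2\Big\},$$
where the infimum runs over smooth states with $y_k\rightharpoonup y$ in $W^{1,r}$ and $E_k\to E$.
\end{corollary}

\begin{theorem}[Phase-field approximation]\label{phase}
Assume {\rm(A1)--(A3)} and consider Model I or Model II. Each $\FF_{\eps,\lambda}$ has a minimizer. There is a function $\lambda_*$, with $\lambda_*(\eps)\to\infty$ as $\eps\to0$, such that the following holds whenever $1\le\lambda(\eps)\le\lambda_*(\eps)$ and $\lambda(\eps)\to\infty$.
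\begin{itemize}
\item[i)] $\FF_{\eps,\lambda(\eps)}$ $\Gamma$-converges to $\FF_0$ in $L^1(\O;\R^3)\times L^1(\O;[0,1])$.
\item[ii)] The minimal values converge to $\min\FF_0$. Along subsequences, minimizers $(y_\eps,z_\eps)$ converge to a minimizer of $\FF_0$. The convergence of $y_\eps$ is weak in $W^{1,p}$ for Model I and weak in $W^{1,r}$ for Model II.
\end{itemize}
\end{theorem}

\begin{proposition}[Failure of the direct model]\label{nogo}
Let $\O=(-1,1)^3$, $E=\O\cap\{x_3<0\}$, and $\Psi=|\cdot|$. There is a volume-preserving bi-Lipschitz map $y_0$ such that $(y_0,E)$ is a state and, for all $z_\eps\in W^{1,2}(\O;[0,1])$ with $z_\eps\to\chi_E$ in $L^1$,
$$\liminf_{\eps\to0}\int_\O\Big(\frac\eps2|\MM(\nabla y_0)\nabla z_\eps|^2+\frac1\eps\Phi(z_\eps)\Big)\,\d x\ge\frac{11}{10}\,\FF_0^{\rm int}(y_0,E).$$
Moreover, there are $\Gamma$ and a frame-indifferent $W_0=W_1$ satisfying {\rm(A2)} for which the sum of $\FF^{\rm bulk}$ and \eqref{naive} on $\mathbb A_0$ does not $\Gamma$-converge to $\FF_0$.
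\end{proposition}

\subsection{Relation with earlier work}
The measure $m_{y,E}$ and the existence theory for $\FF_0$ are \v Silhav\'y's \cite{S1,S2}. The closest approximation result is \cite[Thm.~2.4]{GKMS}. Its integrand is not coercive, so it is not a special case of Theorem \ref{phase}, and it needs no penalty parameter. The later papers \cite{GKMS2,BKRS} treat several phases and curvature terms, again for energies defined in the deformed configuration. We know of no earlier density or phase-field result for general $\Psi$.

Our description of an interface as the boundary of a piece of graph is standard in the theory of Cartesian currents \cite{GMS}. Randomly translated grids go back to the Federer--Fleming deformation theorem \cite[4.2.9]{F}, and $0$-homogeneous extension on cubes is used as in Bethuel \cite{B}. Mucci \cite{Mu} approximated continuous graphs in area over a fixed flat domain. The new difficulty here is that the domain of the graph is itself a rough surface, which has to be changed and has to remain the boundary of a set. Decoupling and truncation are known remedies for the Lavrentiev phenomenon \cite{BK,Li}, which does occur in elasticity \cite{FHM,AKM}. The map in Proposition \ref{nogo} uses branching in the style of Kohn and M\"uller \cite{KM}.

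\section{Interfaces are integral cycles}\label{cycles}

We use the notation of \cite{F} for currents. Points of $\R^3\times\R^3$ are written $(x,\xi)$, with projections $\pi(x,\xi)=x$ and $\hat\pi(x,\xi)=\xi$. We call $\xi$ the \emph{label} of the point. The intermediate steps of our construction need a class larger than that of states.

\begin{definition}[Configurations]
A \emph{configuration} $(y,E,T)$ in a bounded open set $U\subset\R^3$ consists of
\begin{itemize}
\item a bounded map $y\in W^{1,r}(U;\R^3)$, continuous outside a given finite set $Z$;
\item a measurable set $E\subset U$;
\item an integer rectifiable $2$-current $T$ in $U\times\R^3$, with finite mass and bounded support, such that $\partial T=0$, $\pi_\#T=\partial\cur E$, and
$$\operatorname{spt}T\subset\{(x,y(x))\ |\ x\notin Z\}\cup(Z\times\R^3).$$
\end{itemize}
The configuration is \emph{Lipschitz at $x$} if $x\notin Z$ and $y$ is Lipschitz near $x$.
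\end{definition}

We put $\mu:=\pi_\#\|T\|$. Since $T$ is rectifiable, $\mu$ is singular with respect to Lebesgue measure. A $2$-vector splits orthogonally as
$$\zeta=\sum_k\zeta^a_k\,e_i\wedge e_j+\sum_ke_k\wedge(0,\zeta^h_k)+\zeta^c,$$
where $(i,j,k)$ is cyclic, $\zeta^a_k\in\R$, $\zeta_k^h\in\R^3$, and $\zeta^c\in\Lambda_2(\{0\}\times\R^3)$. Accordingly we define measures on $U$ by
$$\sa_k:=\pi_\#\big(|\vec T^a_k|\,\|T\|\big),\qquad\sh_k:=\pi_\#\big(|\vec T^h_k|\,\|T\|\big),\qquad\sfc:=\pi_\#\big(|\vec T^c|\,\|T\|\big).$$
Primed measures refer to primed configurations.

Let $\phi$ be an orientation-preserving diffeomorphism and $w$ a smooth map, both with bounded derivatives, as is $\phi^{-1}$. Then $L(x,\xi)=(\phi(x),\xi-w(x))$ transforms $(y,E,T)$ into the configuration $((y-w)\circ\phi^{-1},\phi(E),L_\#T)$.

\begin{lemma}[States are configurations]\label{lift}
For every state $(y,E)$ there is a configuration $(y,E,T)$ in $\O$ with $Z=\emptyset$ and $\mu=|m_{y,E}|$.
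\end{lemma}
\begin{proof}
Let $Y=({\rm id},y)$. As $p>3$, the formula $G(\eta)=\int_EY^*\eta$ defines an integer rectifiable $3$-current of finite mass in $\O\times\R^3$ \cite{GMS}. Set $T=\partial G$. For a test form $\omega=\sum_I\omega_Ie^I$, the functions $\varphi_I=\omega_I\circ Y$ belong to $W^{1,p}\cap C_c(\O)$, and
$$Y^*\d\omega=\sum_I\big(\MM(\nabla y)\nabla\varphi_I\big)_I\,\d x.$$
Since $\MM(\nabla y)\in L^{p/2}$, mollifying $\varphi_I$ gives $T(\omega)=\int_\O\langle\omega\circ Y,\d m_{y,E}\rangle$. Thus $T$ has finite mass, and it is integer rectifiable by the boundary rectifiability theorem \cite[4.2.16]{F}. The other properties follow from the last formula.
\end{proof}

\begin{lemma}[From Lipschitz to smooth]\label{smooth}
Let a configuration be Lipschitz at each point of $\overline\O$. Then there are smooth states with $y_k\to y$ uniformly and in $W^{1,r}(\O;\R^3)$, $E_k\to E\cap\O$, and $|m_{y_k,E_k}|(\O)\to\mu(\O)$.
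\end{lemma}
\begin{proof}
Extend $y|_{\overline\O}$ to a Lipschitz map on $\R^3$. Over $\O$, the map $({\rm id},y)\circ\pi$ is the identity on $\operatorname{spt}T$, so $T=({\rm id},y)_\#\partial\cur E$. By \eqref{wedge},
$$\mu=|\MM(\nabla_Sy)n|\,\HH^2\llcorner\partial^*E,$$
where $\nabla_S$ is the tangential gradient. The mollifications of $y$ are uniformly Lipschitz and converge uniformly. Hence their tangential gradients converge weakly on every $C^1$ surface, and so in $L^2(\HH^2\llcorner(\O\cap\partial^*E))$. By Mazur's lemma, suitable convex combinations $y_k$ have strongly convergent tangential gradients. They still converge uniformly and in $W^{1,r}$, and $|m_{y_k,E}|(\O)\to\mu(\O)$.

For fixed $k$, approximate $E$ by smooth sets with convergence of the perimeters in $\O$ \cite[Thm.~3.42, Rem.~3.43]{AFP}, \cite[Lemma 1]{Mo}. Reshetnyak's continuity theorem \cite[Thm.~2.39]{AFP} and a diagonal argument conclude the proof.
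\end{proof}

\section{Filling squares and cubes}\label{fill}

For an integral $1$-current $S$ in $\R^3\times\R^3$, let $\len(S):=\int|\hat\pi\vec S|\,\d\|S\|$ be the length traced by its labels. A pairing of points on the boundary of a square is \emph{non-crossing} if no two pairs are interlaced.

\begin{lemma}[Non-crossing pairing]\label{pair}
Let $q$ be a closed square, $y:q\to\R^3$ continuous, and $S$ an integral $1$-current supported in the graph of $y$. Suppose that $\partial S$ is a finite sum of Dirac masses with weights $\pm1$ over distinct points of $\partial q$. Then these points admit a non-crossing pairing, of positive with negative points, such that
$$\sum_{\text{\rm pairs }(x,x')}|y(x)-y(x')|\le\len(S).$$
\end{lemma}
\begin{proof}
By \cite[4.2.25]{F}, $S$ is a sum of Lipschitz paths and loops, with additivity of mass and of boundary mass. The paths pair the points, and their labels have total length at most $\len(S)$.

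If two pairs are interlaced, the projections of their paths meet in $q$. Both paths lie on the graph of $y$, so the paths themselves meet. Exchange their final portions at a meeting point. This preserves the total length of the labels. If we identify $\partial q$ with a round circle, it strictly decreases the sum of the distances between paired points. After finitely many exchanges the pairing is non-crossing.
\end{proof}

\begin{lemma}[Filling a square]\label{square}
Let $q$ be a square of side $s$ centered at $0$, let $h\in W^{1,r}(\partial q;\R^3)$, and let $\kappa\in(0,\frac12]$. Fix a non-crossing pairing of finitely many points of $\partial q$. Then $h$ has a continuous extension $H$ to $q$, with values in the convex hull of $h(\partial q)$ and Lipschitz if $h$ is, such that
$$\int_q|\nabla H|^r\le C_\kappa\,s\int_{\partial q}|h'|^r.$$
Moreover, the pairs are joined by disjoint Lipschitz arcs with the following properties.
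\begin{itemize}
\item Each arc consists of two radial segments and a part of length at most $C\kappa s$.
\item Along the arc joining $x$ and $x'$, $H$ is Lipschitz and runs monotonically through the segment $[h(x),h(x')]$.
\end{itemize}
\end{lemma}
\begin{proof}
Outside $\kappa q$ we take $H$ to be $0$-homogeneous and the arcs to be radial. By scaling, it remains to treat the unit square, with an absolute constant and with arcs of bounded length. Parametrize a collar of its boundary by $(\R/\mathbb Z)\times[0,3]$ in a bi-Lipschitz way, so that $0\in\R/\mathbb Z$ is not a marked point. We fill the three layers of the collar in turn.

\emph{First layer.} Let $\tilde h$ be the piecewise affine interpolant of $h$, with nodes at $0$ and at the marked points. Interpolate linearly from $h$ to $\tilde h$, and continue the arcs vertically. The labels are constant along them, and the energy is at most $C\int|h'|^r$.

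\emph{Second layer.} Let $\Lambda=\int_0^1|\tilde h'|$ and
$$\phi(\sigma)=\frac12\Big(\sigma+\frac1\Lambda\int_0^\sigma|\tilde h'|\Big),$$
with $\phi={\rm id}$ if $\Lambda=0$. For $t\in[0,1]$, give the point $((1-t)\sigma+t\phi(\sigma),1+t)$ the label $\tilde h(\sigma)$, and continue the arcs along the segments $\sigma={\rm const}$. As $\phi'\ge\frac12$ and $|\phi(\sigma)-\sigma|\le1$, the energy is at most $C\int|\tilde h'|^r$. At height $2$ the label is $g=\tilde h\circ\phi^{-1}$, which is $2\Lambda$-Lipschitz.

\emph{Third layer.} Measure heights from level $2$. Join a pair $0<a<b<1$ by the two legs $\{a,b\}\times[0,b-a]$ and the top $[a,b]\times\{b-a\}$. These arcs are disjoint because the pairing is non-crossing. Put $H(\sigma,t)=g(\sigma)$ on the circle $t=0$ and on the legs. On the top put $H=g_{ab}(\sigma)$, where $g_{ab}$ is affine and agrees with $g$ at $a$ and $b$. Note that
\begin{equation}\label{top}
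|g_{ab}(\sigma)-g(\sigma)|\le4\Lambda\min\{\sigma-a,b-\sigma\}.
\end{equation}

We claim that $H$ is $C\Lambda$-Lipschitz on the union of the circle and the arcs. Take two points $P,P'$ of this union, and let $J$ be a shortest arc of $\R/\mathbb Z$ between their abscissae.

Suppose first that one of the points, say $P$, lies on a top with $J\subset(a,b)$. If both do, choose the larger top. Then $P'$ lies on an arc with $[a',b']\subset[a,b]$, or on the circle, in which case we let $a'=b'$ be its abscissa. In both cases
$$|P-P'|\ge(a'-a)+(b-b').$$
The affine function $g_{ab}-g_{a'b'}$ is bounded on $[a',b']$ by its values at the endpoints. By \eqref{top} it is at most $4\Lambda|P-P'|$. Hence $|H(P)-H(P')|\le6\Lambda|P-P'|$.

In the remaining case, whenever $P$ or $P'$ lies on a top, $J$ contains an endpoint of the corresponding interval. By \eqref{top}, $H$ differs from $g$ by at most $4\Lambda|J|$ at both points. The claim follows.

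Extend $H$ to the rest of the square with Lipschitz constant $C\Lambda$, and note that $\Lambda^r\le\int|h'|^r$. Finally, compose with the projection onto the convex hull of $h(\partial q)$.
\end{proof}

In the next lemma, $Jv$ is the two-dimensional tangential Jacobian. No bound on the Lipschitz constant or on the perimeter is claimed.

\begin{lemma}[Filling a cube]\label{cube}
Let $Q$ be a cube, $v:\partial Q\to\R^3$ Lipschitz, $G\subset\partial Q$ a set of finite perimeter, and $P$ an integral $2$-current in $\R^3$ with $\partial P=\pm v_\#\partial\cur G$. For every $\delta>0$ there are a set $E\subset Q$ of finite perimeter with trace $G$, and a Lipschitz extension of $v$ with values in the convex hull of $v(\partial Q)$, such that
$$\int_{\partial^*E\cap\operatorname{int}Q}Jv\,\d\HH^2\le\mass(P)+\delta.$$
\end{lemma}
\begin{proof}
The integral is invariant under bi-Lipschitz changes of variables, so we may replace $Q$ by the unit ball.

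\emph{Reduction to polygons.} Choose a smooth $G'\subset S^2$ with $\HH^2(G\triangle G')$ small. Let $v$ be $0$-homogeneous for $|x|\ge\frac12$. Let $E$ be the cone over $G$ for $|x|>\frac34$, and the cone over $G'$ for $\frac14<|x|<\frac34$. Where $v$ is $0$-homogeneous, $Jv=0$ on the conical walls. The sphere $|x|=\frac34$ contributes at most $\Lip(v)^2\HH^2(G\triangle G')$.

On the walls between the radii $\frac12$ and $\frac14$, interpolate linearly between $v|_{\partial G'}$ and a fine polygonal approximation $\gamma$ with nondegenerate edges. This contributes at most $C\|v-\gamma\|_\infty\Lip(v)\HH^1(\partial G')$. Both contributions are arbitrarily small. Adding the corresponding currents to $\pm P$, we obtain an integral current with boundary $\gamma$ and mass less than $\mass(P)+\delta/2$. Since $\gamma$ is polygonal, this current can be taken polyhedral \cite[4.2.21, 4.2.9]{F}. If $\partial G'=\emptyset$, we continue $E$ without any further interface and are done.

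\emph{An abstract surface.} Triangulate the chain and the polygons compatibly, and list each oriented triangle according to its multiplicity. For each component of $\gamma$ take an annulus, mapped onto that component by a map that is constant in the transversal variable. The edges of the triangles and the inner edges of the annuli can be arranged in oppositely oriented pairs. Glue each pair. We obtain a compact oriented surface $\Sigma$ and a Lipschitz map $\Sigma\to\R^3$, with boundary values $\gamma$ and with area equal to the mass of the chain.

We may make this map constant on small disks by precomposition, and attach tubes that are mapped into segments. This does not change the area. Hence $\Sigma$ can be taken connected, and of any sufficiently large genus.

\emph{The interface.} Continue $E$ smoothly into $\{|x|<\frac14\}$. By drilling or attaching thin tubes, we can make the part $\Sigma'$ of $\partial E$ inside this ball connected, and of any sufficiently large genus. Choose the two genera equal. By the classification of surfaces, there is a bi-Lipschitz homeomorphism $\Sigma'\to\Sigma$ that extends the identification of the boundary curves. Use it to define $v$ on $\Sigma'$.

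Now $v$ is Lipschitz on the union of the outer shell, the walls, and $\Sigma'$. Extend it to the ball and project onto the convex hull of the boundary values. The projection does not increase $Jv$.
\end{proof}

\section{Modification on a cubical grid}\label{grid}

For a compact set $A$, let $A_\delta$ be its closed $\delta$-neighborhood. The next proposition makes a configuration Lipschitz in $A$. Its main feature is that the coefficient of $\sa_k$ in $\bar\sa_k$, and that of each $\sh_i$ in $\bar\sh$, is exactly one.

\begin{proposition}[Cubical modification]\label{modify}
Let $(y,E,T)$ be a configuration in $U$, let $A\subset U$ be compact, and let $\kappa\in(0,\frac12]$ and $\alpha_k,\beta_k\in[0,1]$. Set
$$\bar\sa_k:=\sa_k(A)+2\sum_{i\ne k}\sa_i(A),\qquad\bar\sh:=\sum_i\sh_i(A).$$
For every small $\delta>0$ there is a configuration $(y',E',T')$ that agrees with $(y,E,T)$ outside a compact set $D$, with $A\subset D\subset A_\delta$, and has the following properties.
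\begin{itemize}
\item[(i)] With an absolute constant $C$,
$$\sum_k\big(\alpha_k\sa_k'(D)+\beta_k\sh'_k(D)\big)+\sfc'(D)\le(1+C\kappa)\Big(\sum_k(\alpha_k\bar\sa_k+\beta_k\bar\sh)+\sfc(A)\Big)+\delta.$$
\item[(ii)] $\int_D|\nabla y'|^r\le C_\kappa\int_A|\nabla y|^r+\delta$, and $\|y'-y\|_\infty\le\sup_{x\in A}\osc_{B(x,\delta)}y$.
\item[(iii)] $\mu'(D\cap(\partial A)_\delta)\le C_\kappa\,\mu((\partial A)_{2\delta})+\delta$.
\item[(iv)] If $(y,E,T)$ is Lipschitz at all points of $B(x,\delta)\setminus A$, then $(y',E',T')$ is Lipschitz at $x$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the grid.} Let $\ell<\delta/10$ be small, $N$ a large integer, and $\ell'=\ell/N$. Consider the grid of closed cubes of side $\ell$, translated by a vector $\tau$ that is uniformly distributed in $[0,\ell)^3$. Divide each face into $N^2$ \emph{fine squares} by \emph{fine lines}, among which we count the edges of the cubes.

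Let $D$ be the union of the cubes that meet $A$, so that $D\subset A_{2\ell}$ and $\partial D\cap A=\emptyset$. A face of one of these cubes is \emph{outer} if it lies in $\partial D$, and \emph{inner} otherwise.

By Fubini's theorem and slicing \cite[4.3]{F}, the following holds for almost every $\tau$.
\begin{itemize}
\item The faces miss $Z$ and are $\mu$-negligible. The map $y$ is of class $W^{1,r}$ on faces and on fine lines.
\item Over each face $f$, the slice $S_f$ of $T$ is an integral $1$-current on the graph of $y$, and it projects onto the boundary of the section of $E$. For each cube, $S_Q:=\partial(T\llcorner(Q\times\R^3))$ is the signed sum of the slices over its faces.
\item Over each fine line, the slice of $T$ consists of finitely many points of the graph, and it projects onto the boundary of the section of $E$. As $\pi$ is injective on the graph, these \emph{crossing points} have alternating weights $\pm1$. They are not vertices of fine squares.
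\item For each fine square $q\subset f$, the part $S_q$ of $S_f$ over $q$ has the crossing points of $\partial q$ as its boundary.
\end{itemize}

\emph{Step 2: the faces.} We change nothing on $\partial D$. On every other edge of a fine square in $D$, let $y'$ be the piecewise affine interpolant of $y$, with nodes at the endpoints and at the crossing points. This does not increase the $L^r$ norm of the derivative.

In each fine square $q$ of an inner face, apply Lemma \ref{pair} to $S_q$. Then extend $y'|_{\partial q}$ by Lemma \ref{square}. The arcs divide $q$ into regions, which can be colored alternately so as to match the section of $E$ on $\partial q$. This defines the new section of the set. Let $S_q'$ be the graph of $y'$ over the arcs, oriented as the boundary of this section. Then
\begin{equation}\label{lenq}
\partial S_q'=\partial S_q,\qquad\len(S'_q)\le\len(S_q).
\end{equation}
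The cycle $\hat\pi_\#(S_q'-S_q)$ lies in the convex hull of $y(q)$. So it bounds a cone of mass at most $\osc_qy\,\len(S_q)$.

On the boundary of each cube $Q\subset D$ we now have a map $y'$, a set $G_Q$, and a cycle $S'_Q$ on the graph of $y'$ with $\pi_\#S_Q'=-\partial\cur{G_Q}$. Adding the small cones to $\hat\pi_\#(T\llcorner(Q\times\R^3))$ gives an integral current $P_Q$ with $\partial P_Q=\hat\pi_\#S_Q'$, and
\begin{equation}\label{PQ}
\sum_Q\mass(P_Q)\le\sfc(D)+R,\qquad R:=2\max_q\osc_qy\,\sum_f\len(S_f).
\end{equation}

\emph{Step 3: the cubes.} Fix $Q\subset D$ and take its center as the origin. Let $y'$ be $0$-homogeneous in $Q$, and let $E'\cap Q$ be the cone over $G_Q$. As $r<3$,
\begin{equation}\label{hom}
\int_Q|\nabla y'|^r\le C\ell\int_{\partial Q}|\nabla_Sy'|^r.
\end{equation}
Let $C_Q$ be the image of $[0,1]\times S_Q'$ under $(t,x,\xi)\mapsto(tx,\xi)$. Over $Q$ put
$$T':=C_Q+\{0\}\times P_Q.$$
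This current has boundary $S'_Q$, and it projects onto the boundary of $E'$ inside $Q$. The contributions of inner faces cancel between neighboring cubes, and outer faces are unchanged. So $(y',E',T')$ is a configuration, whose exceptional set consists of $Z\setminus D$ and the centers of the cubes.

If $y$ is Lipschitz on $Q\cap\partial D$, then $y'$ is Lipschitz on $\partial Q$. In that case we remove the singularity at the center. Apply Lemma \ref{cube} to $y'|_{\partial Q}$, $G_Q$, and $P_Q$, and insert the result, scaled by a factor $\vartheta$, into $\vartheta Q$. Over $Q$, the current $T'$ is then the graph of the Lipschitz map $y'$ over the interface.

The inserted piece contributes $O(\vartheta^2)$ to $\sa'_k$, $O(\vartheta)$ to $\sh_k'$, and $O(\vartheta^{3-r})$ to $\int|\nabla y'|^r$. Its contribution to $\sfc'$ exceeds $\mass(P_Q)$ by as little as we wish. We choose $\vartheta$ last, so these errors are negligible. This proves (iv). The second part of (ii) holds because $y'(Q)$ lies in the convex hull of $y(\partial Q)$.

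\emph{Step 4: averaged estimates.} The tangent $2$-vector of $C_Q$ is $(x,0)\wedge(t\dot x,\dot\xi)$, where $(\dot x,\dot\xi)$ is tangent to $S_Q'$ and $|x_k|\le\ell/2$ for all $k$. Hence $C_Q$ does not contribute to $\sfc'$. It contributes at most
\begin{equation}\label{conecomp}
\frac\ell2\len(S_Q')\ \text{ to }\sh_k',\qquad\frac12\int|x_i\dot x_j-x_j\dot x_i|\,\d\|S_Q'\|\ \text{ to }\sa_k',
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$.

Write $\mathbb E$ for the mean over $\tau$. Outer faces lie in $A_{2\ell}\setminus A$. So the cones over them have mean total mass at most $C\mu(A_{2\ell}\setminus A)$, which tends to $0$ with $\ell$.

Each face belongs to at most two cubes. By \eqref{lenq}, \eqref{conecomp}, and the slicing formula,
\begin{equation}\label{hest}
\mathbb E\,\sh_k'(D)\le\mathbb E\Big[\ell\sum_f\len(S_f)\Big]\le\sum_i\sh_i(A_{2\ell}).
\end{equation}

For $i\ne k$, let $n_{ik}$ be the number of crossing points in $A_{2\ell}$ on those fine lines that are parallel to $e_k$ and lie in grid planes orthogonal to $e_i$. The slicing formula gives
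$$\mathbb E[\ell\ell'n_{ik}]=\sa_k(A_{2\ell}).$$
In its plane, a crossing point belongs to two fine squares. In each of them it starts a radial segment whose extent in either coordinate is at most $\ell'/2$. So along all the new arcs in the planes orthogonal to $e_i$, each coordinate has total variation at most $(1+C\kappa)\ell'(n_{ij}+n_{ik})$.

On a face orthogonal to $e_i$, the second integrand in \eqref{conecomp} equals $\frac\ell2|\dot x_j|$, and symmetrically for $e_j$. On a face orthogonal to $e_k$ it is at most $\frac\ell2(|\dot x_i|+|\dot x_j|)$. Thus the cones over inner faces contribute to $\sa'_k(D)$ at most
$$(1+C\kappa)\,\ell\ell'\Big(\frac{n_{ik}+n_{jk}}2+\frac{n_{ij}+n_{ji}}2+n_{ki}+n_{kj}\Big).$$
The mean of this quantity is
\begin{equation}\label{aest}
(1+C\kappa)\Big(\sa_k+\frac32(\sa_i+\sa_j)\Big)(A_{2\ell}).
\end{equation}

The same bounds, restricted to the cubes that meet $(\partial A)_\delta$, show that the new mass in these cubes is at most $R$ plus a quantity with mean at most $C\mu((\partial A)_{2\delta})$. Lemma \ref{square}, \eqref{hom}, and Fubini's theorem give
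$$\mathbb E\int_D|\nabla y'|^r\le C_\kappa\int_{A_{2\ell}}|\nabla y|^r.$$

\emph{Step 5: choice of the grid.} First fix $\ell$ so small that replacing $A$ by $A_{2\ell}$ in all these bounds costs a small fraction of $\kappa\delta$. For almost every $\tau$, the map $y$ is uniformly continuous on the faces, so $R\to0$ as $N\to\infty$. Fix $N$ such that $R\le\delta/4$ with probability at least $1-\kappa/8$.

Let $X:=\sum_k(\alpha_k\sa_k'(D)+\beta_k\sh_k'(D))$. By Markov's inequality, $X\le(1+\kappa)\mathbb EX$ with probability at least $\kappa/2$. Each of the last two quantities in Step 4 exceeds $8/\kappa$ times its mean with probability at most $\kappa/8$. Hence some $\tau$ satisfies all four conditions. For this $\tau$, \eqref{PQ}, \eqref{hest}, and \eqref{aest} give (i), and (ii) and (iii) follow as well.
\end{proof}

\section{Smooth states are dense: Proof of Theorem \ref{dense}}\label{secdense}

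We apply Proposition \ref{modify} twice. The first application uses grids adapted to the tangent planes of $T$, and treats most of the mass with almost no loss. The second treats the small remainder, and there we can afford to lose a constant factor.

\emph{Step 1: reduction.} Lemma \ref{lift} provides a configuration in $\O$. The flow of a smooth field that points inward along $\partial\O$ gives diffeomorphisms $\phi$, arbitrarily close to the identity in $C^1$, with $\phi(\overline\O)\subset\O$. Transforming by $\phi^{-1}$ changes $y$, $E$, and the total mass by as little as we wish.

We may thus assume that $(y,E,T)$ is a configuration with $Z=\emptyset$ in a Lipschitz domain $U\supset\overline\O$, and that $y$ is uniformly continuous. We shall approximate it by configurations that are Lipschitz on $\overline\O$ and have total mass at most $\mu(U)+o(1)$.

\emph{Step 2: a local claim.} Let $\kappa\in(0,\frac12]$ and $\sigma>0$. We claim that the following holds for $\mu$-almost every $x_0$ and all sufficiently small closed balls $B$ centered at $x_0$ with $\mu(\partial B)=0$. There are an arbitrarily small compact neighborhood $D$ of $B$, an open set $V\subset B$, and a configuration that agrees with the given one outside $D$, is Lipschitz on $V$, and satisfies
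\begin{equation}\label{claim}
\begin{gathered}
\mu'(D)\le(1+C\kappa)\mu(B),\qquad\mu'(D\setminus V)\le\sigma\mu(B),\\
|D|+\int_D|\nabla y'-\nabla y|^r\le\sigma\mu(B),\qquad\|y'-y\|_\infty\le\sigma.
\end{gathered}
\end{equation}

Since $Z=\emptyset$, the unit simple $2$-vector $\vec T$ is a function $\zeta(x)$ of $x$ alone. Recall that $\mu$ is singular. By the Besicovitch differentiation theorem, for $\mu$-almost every $x_0$ we have, as $B$ shrinks to $x_0$,
\begin{equation}\label{leb}
\int_B|\zeta-\zeta(x_0)|\,\d\mu=o(\mu(B)),\qquad\int_B(1+|\nabla y|^r)\,\d x=o(\mu(B)).
\end{equation}
We choose $v_1,v_2,v_3\in\R^3\times\R^3$, whose projections form a positive basis of $\R^3$, according to the rank of $\pi$ on the plane of $\zeta(x_0)$.
\begin{itemize}
\item \emph{Rank $2$.} Write $\zeta(x_0)=v_1\wedge v_2$ with $v_1,v_2$ orthonormal. Take $v_3\in\R^3\times\{0\}$ of length $\kappa$.
\item \emph{Rank $1$.} Write $\zeta(x_0)=v_1\wedge(0,b)$ with orthonormal factors. Take $v_2,v_3\in\R^3\times\{0\}$ of length $\kappa$.
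\item \emph{Rank $0$.} Take $v_k=(e_k,0)$.
\end{itemize}
Define the linear map $L$ by $L^{-1}(x,\xi)=\sum_kx_kv_k+(0,\xi)$. It has the form considered in Section \ref{cycles}. Put $\alpha_k=|v_i||v_j|$ and $\beta_k=|v_k|$. For every $2$-vector $\eta$,
\begin{equation}\label{back}
|\Lambda_2L^{-1}\eta|\le\sum_k\big(\alpha_k|\eta^a_k|+\beta_k|\eta^h_k|\big)+|\eta^c|.
\end{equation}
Transform the configuration by $L$, apply Proposition \ref{modify} with $A$ the image of $B$, and transform back. By \eqref{back}, $\mu'(D)$ is bounded by the left-hand side of (i).

In the three cases, $\Lambda_2L\,\zeta(x_0)$ is respectively $e_1\wedge e_2$, $e_1\wedge(0,b)$, and a unit element of $\Lambda_2(\{0\}\times\R^3)$. By \eqref{leb}, exactly one of the transformed masses, namely $\sa_3(A)$, $\sh_1(A)$, or $\sfc(A)$, equals $(1+o(1))\mu(B)$. All the others are $o(\mu(B))$. So the bracket on the right-hand side of (i) equals, respectively,
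$$(1+4\kappa+o(1))\mu(B),\qquad(1+2\kappa+o(1))\mu(B),\qquad(1+o(1))\mu(B).$$
This gives the first inequality in \eqref{claim}, once $B$ and then $\delta$ are small.

Let $V$ correspond to $A\setminus(\partial A)_\delta$. By (iv), the new configuration is Lipschitz on $V$. The second inequality follows from (iii), since $\mu(\partial B)=0$. By (ii),
$$\int_D|\nabla y'-\nabla y|^r\le C(x_0,\kappa)\int_B(1+|\nabla y|^r)+o(1)\qquad\text{as }\delta\to0.$$
So the third inequality follows from \eqref{leb}. The last one follows from (ii) and the continuity of $y$.

\emph{Step 3: covering.} Fix $\kappa$. Choose $w\in C_c^\infty(\R^3;\R^3)$ with $\|\nabla y-\nabla w\|_{L^r(U)}\le\kappa$, and only then choose $\sigma$, small in terms of $\kappa$ and $w$. From now on, constants may depend on $\mu(U)$.

By the Vitali--Besicovitch theorem, finitely many disjoint balls as in Step 2 cover $U$ up to a set of $\mu$-measure at most $\sigma$. Take their neighborhoods $D$ disjoint and perform all the modifications. The resulting configuration is Lipschitz on an open set $V$, and
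\begin{gather*}
\mu'(U)\le(1+C\kappa)\mu(U),\qquad\mu'(U\setminus V)\le C\sigma,\\
|E'\triangle E|+\|\nabla y'-\nabla y\|_{L^r}^r+\|y'-y\|_\infty\le C\sigma.
\end{gather*}

\emph{Step 4: the remainder.} Choose an open set $\O'$ with $\O\Subset\O'\Subset U$, and let $A=\overline{\O'}\setminus V$. Transform the last configuration by $(x,\xi)\mapsto(x,\xi-w(x))$. Apply Proposition \ref{modify} with all weights equal to $1$ and with $\frac12$ in place of $\kappa$, and transform back. We obtain $(y'',E'',T'')$, which by (iv) is Lipschitz on $\overline\O$ if $\delta$ is small.

For small $\delta$, (i) gives $\mu''(D)+\mu'(D)\le C_w\sigma$, where $C_w$ depends on $\|\nabla w\|_\infty$. By (ii),
$$\|\nabla y''-\nabla w\|_{L^r(D)}\le C\|\nabla y'-\nabla w\|_{L^r(U)}+\delta^{1/r}\le C\kappa,$$
where $C$ does not depend on $w$. Also by (ii), $\|y''-y'\|_\infty\le C\sigma$ for small $\delta$.

The function $\chi_{E''}-\chi_{E'}$ is supported in $D$ and has total variation at most $\mu''(D)+\mu'(D)$. The isoperimetric inequality gives $|E''\triangle E'|\le C_w\sigma^{3/2}$. For small $\sigma$ we conclude that
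$$\mu''(U)\le\mu(U)+C\kappa,\qquad|E''\triangle E|+\|\nabla y''-\nabla y\|_{L^r}+\|y''-y\|_\infty\le C\kappa.$$

\emph{Step 5: conclusion.} Lemma \ref{smooth} and a diagonal argument yield smooth states with $y_k\to y$ uniformly and in $W^{1,r}$, $E_k\to E$, and
$$\limsup_k|m_{y_k,E_k}|(\O)\le|m_{y,E}|(\O).$$
Since $\MM(\nabla y_k)\to\MM(\nabla y)$ in $L^{r/2}$, the measures converge weakly* to $m_{y,E}$. Hence their total variations converge too. The last assertion of the theorem is Reshetnyak's continuity theorem. \qed

\section{Convergence of the phase-field models: Proof of Theorem \ref{phase}}\label{secphase}

We begin with the two lower bounds.

\begin{lemma}[Interfacial lower bound]\label{lowint}
Let $v_k\rightharpoonup y$ in $W^{1,r}$, $\eps_k\to0$, and $\sup_k\FF^{\rm int}_{\eps_k}(v_k,z_k)<\infty$. Then, along a subsequence, $z_k\to\chi_E$ in $L^1$, the distribution $m_{y,E}$ is a finite measure, and
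$$\int_\O\Psi\Big(\frac{\d m_{y,E}}{\d|m_{y,E}|}\Big)\d|m_{y,E}|\le\liminf_k\FF^{\rm int}_{\eps_k}(v_k,z_k).$$
\end{lemma}
\begin{proof}
Let $\beta(t)=\int_0^t\sqrt{2\Phi}$ and $u_k=\beta(z_k)$. Young's inequality gives
\begin{equation}\label{young}
\int_\O\Psi\big(-\MM(\nabla v_k)\nabla u_k\big)\,\d x\le\FF^{\rm int}_{\eps_k}(v_k,z_k).
\end{equation}
As $|\MM(F)n|\ge|n|$, the functions $u_k$ are bounded in $BV$. Also $\int\Phi(z_k)\to0$. So, along a subsequence, $z_k$ and $u_k$ converge to some $\chi_E$ in every $L^s$ with $s<\infty$.

The rows of $\MM(\nabla v_k)$ are divergence free, so $-\MM(\nabla v_k)\nabla u_k=m_{v_k,u_k}$. Because $r>2$, we have $\MM(\nabla v_k)\rightharpoonup\MM(\nabla y)$ in $L^{r/2}$. Hence $m_{v_k,u_k}\to m_{y,E}$ as distributions, and by \eqref{young} also weakly* as measures. We conclude by Reshetnyak's lower semicontinuity theorem \cite[Thm.~2.38]{AFP}.
\end{proof}

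The same argument, applied to $m_{y_k,E_k}$, proves the lower bound in Corollary \ref{relax}. Theorem \ref{dense} gives the upper bound.

The densities $W_i^\lambda$ are continuous, have growth of order $r$, and increase to $W_i=:W_i^\infty$ as $\lambda\to\infty$. In their definition, either $|G|\ge|F|/2$ or $|F-G|\ge|F|/2$. Therefore
\begin{equation}\label{coerc}
W_i^\lambda(F)\ge c'\min\{|F|^p,\lambda|F|^r\}.
\end{equation}
The next lemma uses a device that is familiar from the theory of gradient Young measures, see \cite{Kr}.

\begin{lemma}[Bulk lower bound]\label{lowbulk}
Let $y_k\rightharpoonup y$ in $W^{1,r}$, $z_k\to z$ in $L^1(\O;[0,1])$, and $\lambda_k\to\infty$, where $\lambda_k=\infty$ is allowed. If $\sup_k\FF^{\rm bulk}_{\lambda_k}(y_k,z_k)<\infty$, then $y\in W^{1,p}$ and
$$\FF^{\rm bulk}(y,z)\le\liminf_k\FF^{\rm bulk}_{\lambda_k}(y_k,z_k).$$
\end{lemma}
\begin{proof}
Pass to a subsequence that realizes the lower limit and whose gradients generate a Young measure $(\nu_x)$. Bound $W_i^{\lambda_k}$ from below by $W_i^\lambda$, let $k\to\infty$, and then let $\lambda\to\infty$. This gives
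$$\int_\O\big\langle\nu_x,z(x)W_1+(1-z(x))W_0\big\rangle\,\d x\le\liminf_k\FF^{\rm bulk}_{\lambda_k}(y_k,z_k).$$
In particular, $y\in W^{1,p}$. By (A2) and Jensen's inequality, it suffices to show that the $\nu_x$-mean of every minor is the corresponding minor of $\nabla y(x)$.

By \eqref{coerc}, $\nabla y_k=A_k+B_k$ with $A_k$ bounded in $L^p$ and $B_k\to0$ in $L^r$. Also $y_k$ is bounded in $L^6$. Take $\varphi\in C_c^\infty(\O)$, and let $\mathcal P$ be the Helmholtz projection onto gradients in $\R^3$, which is bounded on $L^s$ for $1<s<\infty$. The gradients
$$\nabla u_k:=\mathcal P(\varphi A_k+y_k\otimes\nabla\varphi)$$
are bounded in $L^{\min\{p,6\}}$, and $\nabla(\varphi y_k)-\nabla u_k=\mathcal P(\varphi B_k)\to0$ in $L^r$. So on open sets where $\varphi=1$, they generate $(\nu_x)$ and converge weakly to $\nabla y$. Since $\min\{p,6\}>3$, their minors are equiintegrable and converge weakly to the minors of $\nabla y$.
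\end{proof}

\begin{proposition}[Recovery sequences]\label{recover}
Fix $\lambda\ge1$. In both models, the $\Gamma$-upper limit of $\FF_{\eps,\lambda}$ as $\eps\to0$ is at most $\FF_0$.
\end{proposition}
\begin{proof}
Consider first a smooth state $(v,E)$. Let $d$ be the signed distance from $\partial E^*$, positive in $E^*$. Near $\partial E^*$, the function $\psi=\Psi(-\MM(\nabla v)\nabla d)$ is positive and Lipschitz. For $\eta>0$ choose a nondecreasing Lipschitz profile $\theta$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with
$$\int_\R\Big(\frac12(\theta')^2+\Phi(\theta)\Big)\le1+\eta.$$
Put $z_\eps=\theta(d/(\eps\psi))$ near $\partial E^*$, and $z_\eps=\chi_E$ elsewhere. On the transition layer, $\nabla z_\eps=\theta'\,\nabla d/(\eps\psi)+O(1)$. The coarea formula gives
$$\limsup_{\eps\to0}\FF^{\rm int}_\eps(v,z_\eps)\le(1+\eta)\int_{\O\cap\partial E}\psi\,\d\HH^2=(1+\eta)\FF^{\rm int}_0(v,E).$$

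Now let $\FF_0(y,\chi_E)<\infty$, and take smooth states $(v_k,E_k)$ from Theorem \ref{dense}. By a diagonal argument there are $v_\eps\to y$ in $W^{1,r}$ and $z_\eps\to\chi_E$ in $L^1$ such that
$$\limsup_{\eps\to0}\FF^{\rm int}_\eps(v_\eps,z_\eps)\le\FF^{\rm int}_0(y,E).$$

In Model I we use the pair $(y,z_\eps)$, with $v_\eps$ as the auxiliary field. The penalty tends to zero. Both $W_0(\nabla y)$ and $W_1(\nabla y)$ are integrable, so the bulk energies converge.

In Model II we use $(v_\eps,z_\eps)$. The boundary penalty tends to zero by continuity of the trace. Since $W_i^\lambda$ is continuous with growth of order $r$,
$$\FF^{\rm bulk}_\lambda(v_\eps,z_\eps)\to\FF^{\rm bulk}_\lambda(y,\chi_E)\le\FF^{\rm bulk}(y,\chi_E).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
\emph{Existence.} Fix $\eps$ and $\lambda$, and take a minimizing sequence, with $v_k=y_k$ in Model II. By \eqref{coerc} and the boundary condition or penalty, $y_k$ is bounded in $W^{1,r}$, and in $W^{1,p}$ in Model I. Moreover, $v_k$ is bounded in $W^{2,2}$ and $z_k$ in $W^{1,2}$.

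Along a subsequence, $\nabla v_k$ converges strongly in $L^4$ and $\nabla z_k$ weakly in $L^2$. So $\MM(\nabla v_k)\nabla z_k$ converges weakly in $L^1$ to the corresponding product of the limits. As $\Psi^2$ is convex, the interfacial term is lower semicontinuous. So are the penalties. The bulk term is lower semicontinuous by Lemma \ref{lowbulk} in Model I, and continuous in Model II. Thus a minimizer exists.

\emph{Compactness and lower bound.} Let $\eps_k\to0$, $\lambda_k\to\infty$, and $\sup_k\FF_{\eps_k,\lambda_k}(y_k,z_k)<\infty$. Along a subsequence, $y_k\rightharpoonup y$ in $W^{1,r}$.

In Model I the convergence is weak in $W^{1,p}$, so $y\in\mathbb A$. Almost optimal auxiliary fields satisfy $v_k-y_k\to0$ in $W^{1,r}$. In Model II, compactness of the trace gives $y=y_0$ on $\Gamma$. In both cases Lemmas \ref{lowint} and \ref{lowbulk} show that $z_k\to\chi_E$ along a subsequence, that $(y,E)$ is a state, and that
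$$\FF_0(y,\chi_E)\le\liminf_k\FF_{\eps_k,\lambda_k}(y_k,z_k).$$

\emph{Choice of $\lambda_*$.} The graph of $\FF_0$ over $\{\FF_0<\infty\}$ is a separable subset of $L^1\times L^1\times\R$. Choose a sequence $(y^i,z^i)$ that is dense in it. By Proposition \ref{recover}, there are numbers $\eps_j\downarrow0$ with the following property. For all $\eps\le\eps_j$ and $i\le j$, some pair within distance $1/j$ of $(y^i,z^i)$ has energy
$$\FF_{\eps,j}\le\FF_0(y^i,z^i)+1/j.$$
Set $\lambda_*(\eps)=j$ for $\eps_{j+1}<\eps\le\eps_j$. The functionals are nondecreasing in $\lambda$. So if $\lambda(\eps)\le\lambda_*(\eps)$, the $\Gamma$-upper limit of $\FF_{\eps,\lambda(\eps)}$ is at most $\FF_0$ at each $(y^i,z^i)$. Being lower semicontinuous, it is at most $\FF_0$ everywhere. This proves i). Statement ii) follows from i) and the compactness shown above \cite[Ch.~7]{DM}.
\end{proof}

\section{Failure of the direct model: Proof of Proposition \ref{nogo}}\label{secnogo}

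Fix a small $\delta>0$. For $k\ge0$ and $2^{-k-1}\le|t|\le2^{-k}$ let
$$X(t):=\delta2^{-k}\mathbb Z\ \cup\ \big(\delta2^{-k}\mathbb Z+\delta(2^{-k}-|t|)\big),$$
and let $X(0):=\R$. The definitions agree at the dyadic values of $|t|$. The function $f(x):=\dist(x_1,X(x_3))$ is Lipschitz and vanishes for $x_3=0$. Almost everywhere, $|\partial_1f|=1$ and $|\partial_3f|\le\delta$.

The map $y_0(x):=x+f(x)e_2$ is bi-Lipschitz and preserves volume. It is the identity on the interface, so $m_{y_0,E}=\MM(I)e_3\,\HH^2\llcorner\{x_3=0\}$. As $|\MM(I)e_3|=2$, we get $\FF_0^{\rm int}(y_0,E)=8$.

Let $G=I+F^TF$. By \eqref{wedge} and the Cauchy--Schwarz inequality,
$$|\MM(F)n|^2=n\cdot(\cof G)n\ge\frac{\det G}{G_{33}}\,n_3^2.$$
For $F=I\pm e_2\otimes e_1$ the quotient equals $5$. So for small $\delta$ we have $|\MM(\nabla y_0)n|\ge\frac{11}5|n_3|$ almost everywhere, for all $n$. As in \eqref{young}, the diffuse energy of $z_\eps$ is at least $\frac{11}5\int_\O|\partial_3\beta(z_\eps)|$. The lower limit of this quantity is at least $\frac{11}5\cdot4=\frac{11}{10}\cdot8$.

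For the second assertion, let $\Gamma=\partial\O\cap\{|x_2|=1\}$, and consider a material reinforced by inextensible fibers:
$$W_0(F)=W_1(F)=\begin{cases}|F|^p+(\det F)^{-1}&\text{if }\det F>0\text{ and }|Fe_2|\le1,\\ \infty&\text{otherwise.}\end{cases}$$
This density is frame indifferent, satisfies (A2), and gives $y_0$ finite energy. If $y\in\mathbb A_0$ has finite bulk energy, it maps almost every segment in the direction $e_2$ to a curve of length at most $2$. The endpoints of this curve are at distance $2$. Hence $y=y_0$. The bulk energy does not depend on $z$, so the first assertion shows that the $\Gamma$-lower limit at $(y_0,\chi_E)$ is strictly larger than $\FF_0(y_0,\chi_E)$. \qed

\end{document}
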